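# CRITICAL POINTS OF LOWER SEMICONTINUOUS FUNCTIONALS WITHOUT THE SIGN CONDITION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Pellacci and Squassina obtained infinitely many critical points of even superlinear functionals $\int j(x,u,\nabla u)-\int G(x,u)$ under the sign condition $j_s s\geqslant 0$. We prove existence and multiplicity results for a class of integrands in which $j_s s/j$ need not even be bounded from below. In this class the Palais–Smale condition can fail at every positive level. Compactness is recovered by confining an almost optimal minimax family between suitable obstacles.

## 1. Introduction

Our aim is to dispense with the sign condition in the multiplicity theorem of Pellacci and Squassina [15]. Let $\Omega\subset\mathbb R^N$, $N\geqslant3$, be bounded and open, let $2^*=2N/(N-2)$, and consider

$$f(u)=J(u)-\int_\Omega G(x,u),\qquad J(u)=\int_\Omega j(x,u,\nabla u),\qquad u\in H^1_0(\Omega).$$

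Here $G(x,s)=\int_0^s g(x,t)\,dt$ for a Carathéodory function $g$, and $j$ is measurable in $x$ and $C^1$ in $(s,\xi)$. The Euler equation of $f$ is

$$-\operatorname{div} j_\xi(x,u,\nabla u)+j_s(x,u,\nabla u)=g(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{$P$}$$

All hypotheses are meant for a.e. $x$ and, unless otherwise stated, for all $(s,\xi)$. We assume that there are constants $\alpha_0,\Lambda,\delta,R>0$, $p>2$ and positive, continuous, nondecreasing functions $\alpha,\beta$ such that

$$\xi\mapsto j(x,s,\xi)\ \text{ is strictly convex},\tag{1.1}$$

$$\alpha_0|\xi|^2\leqslant j\leqslant\alpha(|s|)|\xi|^2,\qquad |j_s|\leqslant\beta(|s|)|\xi|^2,\tag{1.2}$$

$$j_\xi\cdot\xi\leqslant\Lambda j,\tag{1.3}$$

$$\lim_{s\to+\infty}\frac{\alpha(s)}{s^{p-2}}=0,\qquad Q:=pj-j_ss-j_\xi\cdot\xi\geqslant\delta|\xi|^2\quad\text{for }|s|\geqslant R.\tag{1.4}$$

The notion of solution is that of [15].

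**Definition 1.1.** A function $u\in H^1_0(\Omega)$ is a *generalized solution* of $(P)$ if $j_\xi(x,u,\nabla u)\cdot\nabla u$ and $j_s(x,u,\nabla u)u$ are summable, and

$$\int_\Omega j_\xi(x,u,\nabla u)\cdot\nabla v+\int_\Omega j_s(x,u,\nabla u)v=\int_\Omega g(x,u)v$$

for every $v\in H^1_0(\Omega)$ for which both integrands on the left are summable.

For $\mu\geqslant0$ consider the condition

$$j_s s\geqslant-\mu\, j_\xi\cdot\xi\qquad\text{for }|s|\geqslant R.\tag{$S_\mu$}$$

The hypotheses on $j$ in [15] are (1.1), (1.2), (1.4) and the sign condition $(S_0)$. Together they imply (1.3). For the model integrand with a continuous coefficient, we show that the sign condition can be deleted.

**Theorem 1.2.** *Let $2<p<2^*$ and $d\in L^r(\Omega)$ with $r>N/2$. Let $a(x,s)$ be even in $s$, with $a$ and $a_s$ continuous on $\overline\Omega\times\mathbb R$ and $\inf a>0$. Assume that $\max_x a(x,s)=o(|s|^{p-2})$ as $|s|\to\infty$, and that $(p-2)a-sa_s\geqslant\delta$ for $|s|\geqslant R$. Then the problem*

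$$-\operatorname{div}(a(x,u)\nabla u)+\tfrac12a_s(x,u)|\nabla u|^2=d(x)\arctan u+|u|^{p-2}u,\qquad u\in H^1_0(\Omega),$$

*has infinitely many generalized solutions.*

Condition $(S_0)$ has accompanied this problem since [1, 5, 17], and it is still assumed in recent work such as [11]. Candela and Palmieri [3], and Candela, Palmieri and Salvatore [4], obtain infinitely many solutions under $(S_\mu)$ with $\mu<1$, for $g$ bounded with respect to $x$. They also treat other growth rates, which we do not consider. Solferino and Squassina [16] proposed extending [15] to $\mu<1$. Pellacci [14] finds one solution for quadratic integrands without $(S_0)$, under a restriction on $j_s$ that is uniform in $x$; see [16] for a comparison with $(S_\mu)$. Degiovanni and Pluda [7] need no sign condition, but they assume that constant sub- and supersolutions exist. We know of no multiplicity theorem for the general superlinear problem that allows arbitrary $\mu$, or that does without $(S_\mu)$.

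There are two obstructions. Without a sign condition, solutions can be unbounded even when $g=0$ (Frehse [9]). Moreover, under the hypotheses of Theorem 1.2 the Palais–Smale condition can fail at every positive level.

We therefore enclose the members of an almost optimal minimax family between finitely many bounded obstacles. An upper obstacle is not a supersolution of $(P)$ in all of $\Omega$. It is built to be one wherever a constrained critical point can touch it. The obstacles then restore compactness without changing the equation.

Section 2 contains the general statements, of which Theorem 1.2 is a special case. Section 3 gives a minimax principle with constraints, and Section 4 constructs the obstacles. Section 5 deals with limits of almost critical points. The main results are proved in Section 6, and Section 7 shows the failure of the Palais–Smale condition.

## 2. General setting and main results

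Put $q=2N/(N+2)$. As in [15], we assume that for each $\varepsilon>0$ there is $b_\varepsilon\in L^q(\Omega)$ with

$$|g(x,s)|\leqslant b_\varepsilon(x)+\varepsilon|s|^{2^*-1},\tag{2.1}$$

and that, for some $c_0\in L^1(\Omega)$, $c_1\in L^q(\Omega)$ and $0<k_0\in L^\infty(\Omega)$,

$$pG\leqslant gs+c_0+c_1|s|,\qquad G\geqslant k_0|s|^p-c_0-c_1|s|.\tag{2.2}$$

The symmetry assumption is

$$j(x,-s,-\xi)=j(x,s,\xi),\qquad g(x,-s)=-g(x,s).\tag{2.3}$$

Some statements also require

$$|g(x,s)|\leqslant m(x)(1+|s|)+b|s|^{2^*-1},\qquad m\in L^r(\Omega),\ r>N/2,\ b>0.\tag{2.4}$$

In place of the sign condition we use the following hypothesis. Its divergence requirement is imposed separately at each point $x$, with no uniformity.

**(H)** There are positive continuous functions $w,\vartheta$ on $\overline\Omega\times\{|s|\geqslant R\}$, with $w_s$ continuous, such that

$$j_ss\geqslant\frac{sw_s}{w}\,j_\xi\cdot\xi,\qquad Q\geqslant\vartheta\, j_\xi\cdot\xi\qquad\text{for }|s|\geqslant R,$$

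and $\int_R^\infty(\vartheta w)(x,\pm s)\,ds=+\infty$ for every $x\in\overline\Omega$.

**Theorem 2.1.** *Assume (1.1)–(1.4), (H) and (2.1)–(2.4). Then $(P)$ has infinitely many generalized solutions. More precisely, at least one of the following holds:*

*(a) there are bounded generalized solutions $u_h$ with $f(u_h)\to+\infty$;*

*(b) there is a set $Z$ of generalized solutions, compact and connected in $L^2(\Omega)$ and with $\sup_Zf<+\infty$, such that no $\bar u\in L^{2^*}(\Omega)$ satisfies $|u|\leqslant\bar u$ for all $u\in Z$.*

**Theorem 2.2.** *Assume (1.1)–(1.4), (H), (2.1)–(2.3) and $(S_\mu)$.*

*(i) If (2.4) holds, then (a) holds, however large $\mu$ is. Here (H) may be omitted if $Q\geqslant\delta|\xi|^2$ for all $s$.*

*(ii) If $\mu<1$, then, without (2.4), there are generalized solutions $u_h$ with $f(u_h)\to+\infty$.*

The method also applies without symmetry.

**Theorem 2.3.** *Assume (1.1)–(1.4), (H) and (2.2). Suppose that $g(x,s)/s\to0$ as $s\to0$, and that $|g(x,s)|\leqslant m(x)|s|+b|s|^{p_1-1}$, with $m,b$ as in (2.4) and $2<p_1<2^*$. Then $(P)$ has a nontrivial generalized solution.*

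**Remark 2.4.** For $j=\frac12a(x,s)|\xi|^2$, with $a,a_s$ continuous on $\overline\Omega\times\mathbb R$, condition (H) follows from (1.2) and (1.4). Take $w=\sqrt a$ and $2\vartheta=p-2-sa_s/a>0$. Both inequalities in (H) are then equalities. Moreover $\inf w>0$ and

$$\int_R^k2\vartheta(x,\pm s)\frac{ds}{s}=\log\frac{k^{p-2}}{a(x,\pm k)}+O(1)\to+\infty .$$

The nonlinearity in Theorem 1.2 satisfies (2.1)–(2.4), so that theorem follows from Theorem 2.1.

Similarly, let $j=A(x,s)\xi\cdot\xi$ satisfy (1.2) and (1.4), with $A$ bounded and symmetric and $A,A_s$ continuous on $\overline\Omega\times\mathbb R$. If $sA_s\leqslant\frac{2}{N-1}A$ for $|s|\geqslant R$, the least eigenvalue of $sA^{-1}A_s$ is at least $s\,\partial_s\log\det A-2$. Hence (H) holds with $w=\sqrt{\det A}/|s|$ and $\vartheta$ constant.

**Remark 2.5.** Let $j$ be merely measurable in $x$ and satisfy $(S_\mu)$ with $\mu\leqslant1$. Then (H) holds, with $w=|s|^{-\mu}$, in each of the following cases.

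- $Q\geqslant\delta'j$ for $|s|\geqslant R$ and some $\delta'>0$. Take $\vartheta=\delta'/\Lambda$. This form of superlinearity is assumed in [4], and it follows from (1.4) when $\alpha$ is bounded.
- $\int^\infty s^{-\mu}\alpha(s)^{-1}ds=+\infty$. Take $\vartheta=\delta/(4\alpha)$.

In these cases Theorem 2.2(ii) extends [15, Theorem 2.1] to $\mu<1$, as proposed in [16]. The hypotheses of [15] also allow the borderline situation in which both cases fail. There the boundedness of Palais–Smale sequences is obtained in [15] by reference to an argument for bounded $\alpha$. We have not been able to reproduce it without (H), and we make no claim in that situation. We also do not know whether (a) always holds in Theorem 2.1.

## 3. An abstract minimax result

Let $X$ be a Banach space, $f\in C^1(X)$, and let $B$ be a closed finite dimensional ball centred at $0$. Let $\Gamma$ be the set of continuous maps $B\to X$ with prescribed values on $\partial B$. Suppose that

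$$c:=\inf_{\gamma\in\Gamma}\max_B f\circ\gamma>\max_{\partial B}f\circ\gamma.\tag{3.1}$$

Given finitely many closed sets $B_k\subset B$ and closed convex sets $I_k\subset X$, put

$$C_t=\bigcap_{k:\ t\in B_k}I_k,$$

with $C_t=X$ if $t$ lies in no $B_k$. Note that $C_t\subset C_{t'}$ for all $t'$ near $t$.

Let $[\,\cdot\,]_u$, $u\in X$, be norms on $X$ such that $[\varphi]_u$ is continuous in $(u,\varphi)$ and $[\varphi]_u\geqslant\eta\|\varphi\|_X$ for some $\eta>0$. Let $\ell(u,v)$ be the infimum of the lengths $\int[\dot z]_z\,d\tau$ of polygonal paths $z$ from $u$ to $v$.

In the *symmetric case* we require that $f$ be even, that the maps in $\Gamma$ be odd, that $C_{-t}=-C_t$, and that $[\,\cdot\,]_{-u}=[\,\cdot\,]_u$.

The next result adapts the proof of the mountain pass theorem by Ekeland's principle [8, 12]. For minimax on a fixed order interval, see [6].

**Theorem 3.1.** *Let $\gamma_0\in\Gamma$ satisfy $\gamma_0(t)\in C_t$ for all $t$, and put $c'=\max_B f\circ\gamma_0$. Then there are $t\in B$ and $u\in C_t$ such that*

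$$c\leqslant f(u)\leqslant c',\qquad \ell(u,\gamma_0(t))\leqslant c'-c,\qquad f'(u)(v-u)\geqslant-[v-u]_u\quad\forall v\in C_t.$$

*Proof.* Endow $\Gamma_0=\{\gamma\in\Gamma:\gamma(t)\in C_t\ \forall t\}$ with the metric $\bar\ell(\gamma,\gamma')=\sup_t\ell(\gamma(t),\gamma'(t))$. Near any compact set the norms $[\,\cdot\,]_u$ are uniformly equivalent to $\|\cdot\|_X$. Hence $\Gamma_0$ is complete and $\Psi(\gamma)=\max f\circ\gamma$ is continuous. Ekeland's principle gives $\gamma\in\Gamma_0$ with

$$\Psi(\gamma)+\bar\ell(\gamma,\gamma_0)\leqslant c',\qquad \Psi(\gamma')\geqslant\Psi(\gamma)-\bar\ell(\gamma,\gamma')\quad\forall\gamma'\in\Gamma_0.$$

Let $M$ be the set of maximum points of $f\circ\gamma$. It is compact and disjoint from $\partial B$. It suffices to show that the last inequality of the statement holds at $u=\gamma(t)$ for some $t\in M$.

Suppose not. Then for each $t\in M$ there are $v_t\in C_t$ and $a_t>0$ such that $V_t(t')=a_t(v_t-\gamma(t'))$ satisfies

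$$[V_t(t')]_{\gamma(t')}<1<-f'(\gamma(t'))V_t(t')$$

at $t'=t$. These inequalities persist in a neighbourhood of $t$ which misses $\partial B$ and in which $v_t\in C_{t'}$. Take continuous $\chi_i\geqslant0$ supported in finitely many of these neighbourhoods, with $\sum\chi_i\leqslant1$ and with equality on $M$. Set $V=\sum\chi_iV_{t_i}$. In the symmetric case replace $V(t)$ by $(V(t)-V(-t))/2$.

Then $[V]_\gamma<1$ on $B$, $f'(\gamma)V<-1$ on $M$, and $\gamma+\tau V\in\Gamma_0$ for small $\tau>0$. By compactness, for small $\tau$ we have $\bar\ell(\gamma,\gamma+\tau V)\leqslant\tau$ and $\Psi(\gamma+\tau V)<\Psi(\gamma)-\tau$. This is a contradiction. □

## 4. The variational setting and the barriers

From now on (1.1), (1.2) and (2.1) are in force, and

$$X=H^1_0(\Omega)\cap L^\infty(\Omega),\qquad \|u\|_X=\|\nabla u\|_2+\|u\|_\infty.$$

We write $T_l$ for truncation at $\pm l$. Convexity and (1.2) give

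$$j\leqslant j_\xi\cdot\xi,\qquad|j_\xi|\leqslant4\alpha(|s|)|\xi|,\qquad |j_s|\leqslant M_l\,j_\xi\cdot\xi\ \text{ for }|s|\leqslant l,\tag{4.1}$$

where $M_l=\beta(l)/\alpha_0$.

For $u\in H^1(\Omega)\cap L^\infty(\Omega)$, the derivative of $J$ along $\varphi\in X$ is $J'(u)\varphi=\int (j_\xi\cdot\nabla\varphi+j_s\varphi)$. If $u_n\to u$ in $H^1_0$ and $(u_n)$ is bounded in $L^\infty$, then $j_\xi(x,u_n,\nabla u_n)$ converges in $L^2$, and the corresponding terms $j,j_s,g,G$ converge in $L^1$. Hence $f\in C^1(X)$. Testing with $T_lv$ shows that its critical points in $X$ are generalized solutions.

Put $g^*(x,s)=1+\max_{|t|\leqslant|s|}|g(x,t)|$. By (2.1),

$$\|g^*(x,u)1_A\|_q\to0\ \text{ as }|A|\to0,\ \text{ uniformly for $u$ bounded in }L^{2^*}.\tag{4.2}$$

**Definition 4.1.** We call $u\in X$ a *subsolution* if $J'(u)\varphi\leqslant2\int g^*(x,u)\varphi$ for all $\varphi\in X$ with $0\leqslant\varphi\leqslant u^+$.

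Let $U\subset X$. A function $0\leqslant\psi\in H^1(\Omega)\cap L^\infty(\Omega)$ is an *upper barrier* for $U$ if, for every subsolution $u\in U$ with $u\leqslant\psi$,

$$J'(\psi)\varphi\geqslant2\int_{\{u=\psi\}}g^*(x,u)\varphi\qquad\forall\varphi\in X,\ \varphi\geqslant0.$$

A function $\psi$ is a *lower barrier* for $U$ if $-\psi$ is an upper barrier for $-U$ relative to the integrand $j(x,-s,-\xi)$.

We say that $U$ *admits barriers* if, for each $u_0\in U$, there are a lower barrier $\psi_1$ and an upper barrier $\psi_2$ for $U$, and $\tau>0$, such that $\psi_1+\tau\leqslant u_0\leqslant\psi_2-\tau$. This property passes to subsets.

By reflection, it is enough to treat upper barriers in the proofs of this section. We first show, by an argument of Lewy–Stampacchia type, that barriers do not change the equation.

**Proposition 4.2.** *Let $C\subset X$ be defined by finitely many constraints $v\leqslant\psi$ or $v\geqslant\psi$, where $\psi$ is respectively an upper or a lower barrier for $U$. Let $u\in U\cap C$ and $\tau\in[0,1]$. If*

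$$f'(u)(v-u)\geqslant-\tau\int_\Omega g^*(x,u)|v-u|\tag{4.3}$$

*for all $v\in C$, then (4.3) holds for all $v\in X$.*

*Proof.* We remove the constraints one at a time. Let $v\leqslant\psi$ be one of them, and let $C'$ be the set defined by the others. Since $u-\varphi\in C$ whenever $0\leqslant\varphi\leqslant u^+$, the function $u$ is a subsolution.

Let $v\in C'$. As $\min\{u,v\}\in C$, we only need to prove that $f'(u)\varphi\geqslant-\tau\int g^*\varphi$ for $\varphi=(v-u)^+$. Here and below $g$ and $g^*$ are evaluated at $u$.

Put $\theta=\min\{1,(\psi-u)/\varepsilon\}$. Then $u+t\theta\varphi\in C$ for small $t>0$. By (4.3) and the definition of a barrier,

$$J'(u)(\theta\varphi)+J'(\psi)((1-\theta)\varphi)\geqslant\int(g-\tau g^*)\theta\varphi+2\int_{\{u=\psi\}}g^*\varphi .$$

As $\varepsilon\to0$, the right side tends to a number not smaller than $\int(g-\tau g^*)\varphi$. On the left, the terms not containing $\nabla\theta$ tend to $J'(u)\varphi$, because $\nabla u=\nabla\psi$ a.e. on $\{u=\psi\}$. The remaining term is

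$$\frac1\varepsilon\int_{\{0<\psi-u<\varepsilon\}}\varphi\,\big[j_\xi(x,u,\nabla u)-j_\xi(x,\psi,\nabla\psi)\big]\cdot\nabla(\psi-u).$$

For $|s|,|t|\leqslant l$, convexity and (1.2) give

$$\begin{aligned}[j_\xi(x,s,\xi)-j_\xi(x,t,\xi')]\cdot(\xi'-\xi)&\leqslant j(x,s,\xi')-j(x,s,\xi)+j(x,t,\xi)-j(x,t,\xi')\\&\leqslant\beta(l)|s-t|(|\xi|^2+|\xi'|^2).\end{aligned}$$

So that term is at most a constant times $\int_{\{0<\psi-u<\varepsilon\}}(|\nabla u|^2+|\nabla\psi|^2)$, which tends to $0$. □

The construction of barriers needs two lemmas. The first is a form of De Giorgi's iteration.

**Lemma 4.3.** *Assume (2.4). For each $C_0>0$ there is $y_*>0$ with the following property. If $k\geqslant1$, $(v-k)^+\in H^1_0(\Omega)$, $\|(v-k)^+\|_{2^*}\leqslant y_*$ and*

$$\int_{\{v>l\}}|\nabla v|^2\leqslant C_0\int_\Omega g^*(x,v)(v-l)^+\qquad\forall l\geqslant k,\tag{4.4}$$

*then $v\leqslant2k$.*

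*Proof.* Let $l_i=(2-2^{-i})k$ and $y_i=\|(v-l_i)^+\|_{2^*}$. On $\{v>l_{i+1}\}$ we have $1\leqslant v\leqslant2^{i+3}(v-l_i)$ and $g^*(x,v)v\leqslant(1+2m)v^2+bv^{2^*}$. Since $2r'<2^*$, we also have $v^{2r'}\leqslant v^{2^*}$ there. By (4.4) and the inequalities of Sobolev and Hölder,

$$y_{i+1}^2\leqslant C\,2^{2^*i}\big(y_i^{2^*/r'}+y_i^{2^*}\big),$$

with $C$ independent of $k$. Both exponents exceed $2$, so $y_i\to0$ if $y_0$ is small enough. □

The second lemma shows that a whole family of subsolutions can reach a given height only inside one small set. We use the iteration of Kilpeläinen and Malý [10], starting from a Caccioppoli inequality as in [13].

**Lemma 4.4.** *Let $K\geqslant3$, $E_1,\nu>0$, and let $O\subset\Omega$ be measurable. There is $\varepsilon>0$ with the following property. For every $\psi\in K+H^1_0(\Omega)$ with $\|\nabla\psi\|_2\leqslant E_1$ there is a set $D\subset\Omega$ with*

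$$|D|\leqslant|O|+|\{\psi>2K\}|+\nu$$

*such that every subsolution $u\leqslant\psi$ with $|\{u>K-1\}\setminus O|\leqslant\varepsilon$ satisfies $u<K$ a.e. outside $D$.*

*Proof.* In this proof $C$ depends only on $K,N,\alpha_0,\alpha,\beta$. Put $L=2K+1$ and

$$\theta=(K+2)(\psi-2K)^+,\qquad z=(u-K+1-\theta)^+,\qquad F=|\nabla\theta|^2+g^*(x,L),$$

all extended by zero outside $\Omega$. Where $\psi\geqslant L$ we have $\theta\geqslant\psi-K+1$, so $z=0$. Thus $K-1<u<L$ on $\{z>0\}$, and $z\leqslant K+2$.

For $k\geqslant0$ and $0\leqslant\zeta\in C_c^\infty(\mathbb R^N)$, a small multiple of $\zeta^2e^{M_Lu}(z-k)^+$ is admissible in the definition of a subsolution. By (4.1), the derivative of the exponential absorbs the term $j_s$. Since $\nabla z=\nabla u-\nabla\theta$ on $\{z>k\}$, we obtain

$$\alpha_0\int_{\{z>k\}}\zeta^2|\nabla u|^2\leqslant C\int_{\{z>k\}}\zeta|\nabla u|\big(\zeta|\nabla\theta|+(z-k)|\nabla\zeta|\big)+C\int_\Omega\zeta^2g^*(x,L).$$

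By Young's inequality,

$$\int\big|\nabla\big(\zeta(z-k)^+\big)\big|^2\leqslant C\int\big((z-k)^+\big)^2|\nabla\zeta|^2+C\int\zeta^2F.\tag{4.5}$$

Let $\mathcal M$ be the Hardy–Littlewood maximal operator, and let $A,\varrho,\eta>0$. Let $x$ be a Lebesgue point of $z$ with $\mathcal MF(x)\leqslant A^2$. Let $B_i$ be the ball of centre $x$ and radius $2^{-i}\varrho$, and define

$$k_0=0,\qquad y_i^2=\frac1{|B_i|}\int_{B_i}\big((z-k_i)^+\big)^2,\qquad k_{i+1}=k_i+y_i/\eta .$$

By Chebyshev's inequality, $|B_i\cap\{z>k_{i+1}\}|\leqslant\eta^2|B_i|$. Hölder's and Sobolev's inequalities, together with (4.5) for $k=k_i$, then give

$$y_{i+1}\leqslant C\eta^{2/N}(y_i+2^{-i}\varrho A).$$

Fix $\eta$ so that $C\eta^{2/N}\leqslant1/2$. Summing, we get $\sum y_i\leqslant2(y_0+\varrho A)$. The mean of $z$ on $B_i$ is at most $k_i+y_i$, so

$$z(x)\leqslant\lim k_i\leqslant2(y_0+\varrho A)/\eta.\tag{4.6}$$

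The function $F$ does not depend on $u$, and $\|F\|_1$ is bounded independently of $\psi$. We can therefore choose $A,\varrho,\varepsilon$, in this order and independently of $\psi$, as follows.

- By the weak type estimate, choose $A$ so that $D_1=\{x\in\Omega:\mathcal MF(x)>A^2\}$ has measure at most $\nu/2$.
- By Lebesgue's density theorem, choose $\varrho\leqslant\eta/(8A)$ so that
$$D_2=\{x\in\Omega\setminus O:(K+2)^2|O\cap B_\varrho(x)|>\eta^2|B_\varrho|/32\}$$
has measure at most $\nu/2$.
- Choose $\varepsilon$ with $(K+2)^2\varepsilon\leqslant\eta^2|B_\varrho|/32$.

Let $D=O\cup\{\psi>2K\}\cup D_1\cup D_2$. For a.e. $x\in\Omega\setminus D$ we have $y_0\leqslant\eta/4$, so $z(x)\leqslant3/4$ by (4.6). Since $\theta(x)=0$, this gives $u(x)<K$. □

The next result is the main step of the paper. It involves no assumption on $j_s$ beyond (1.2).

**Theorem 4.5.** *Assume (2.4). For every $E>0$ and $\bar u\in L^{2^*}(\Omega)$ there is $\varepsilon>0$ such that*

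$$U=\Big\{u\in X:\ J(u)<E,\ \int_\Omega(|u|-\bar u)^+<\varepsilon\Big\}$$

*admits barriers.*

*Proof. Step 1: the constants.* Choose $E_1$ such that, for $v\in H^1_0(\Omega)$,

$$\alpha_0\|\nabla v\|_2^2\leqslant E+\|v\|_{2^*}\ \Longrightarrow\ \|\nabla v\|_2+\|v\|_{2^*}\leqslant E_1.$$

Suppose that a function $\psi$ and a set $D$ satisfy

$$\|\psi-K\|_{2^*}\leqslant E_1,\qquad|D|\leqslant(E_1^{2^*}+2)K^{-2^*}.\tag{4.7}$$

Then $\psi1_D$ is bounded in $L^{2^*}$ independently of $K$. By (4.2), we can fix $K\geqslant3$ so large that (4.7) implies $\|2g^*(x,\psi)1_D\|_q\leqslant1$. Since $\bar u\in L^{2^*}$, we can also require that $O=\{\bar u>K-2\}$ has measure at most $K^{-2^*}$.

Let $\varepsilon$ be given by Lemma 4.4 with $\nu=K^{-2^*}$. Every $u\in U$ satisfies $|\{u>K-1\}\setminus O|\leqslant\varepsilon$, because $u-\bar u>1$ on that set.

*Step 2: a monotone family of minimizers.* Let $u_0\in U$. For small $\tau\in(0,1)$, the function $\psi_0=\max\{u_0+\tau,K\}$ satisfies $J(\psi_0)\leqslant E$. For $h$ in

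$$\mathcal H=\{h\in L^q(\Omega):h\geqslant0,\ \|h\|_q\leqslant1\},$$

minimize

$$F_h(v)=J(v)-\int h(v-K)\qquad\text{over }v\in K+H^1_0(\Omega),\ v\geqslant\psi_0 .$$

This functional is coercive and weakly lower semicontinuous, so its minimizers form a nonempty weakly compact set. Comparison with $\psi_0$ shows that they satisfy $\|\nabla v\|_2+\|v-K\|_{2^*}\leqslant E_1$.

We use the usual lattice argument (cf. [18]). Since $J(v\vee v')+J(v\wedge v')=J(v)+J(v')$,

$$F_{h'}(v\vee v')+F_h(v\wedge v')=F_{h'}(v')+F_h(v)-\int(h'-h)(v-v')^+.$$

Hence, if $h\leqslant h'$ and $v,v'$ minimize $F_h,F_{h'}$ respectively, then $v\vee v'$ minimizes $F_{h'}$. It follows that a minimizer $v_h$ of $F_h$ with largest integral is the greatest minimizer, and that $h\mapsto v_h$ is nondecreasing.

*Step 3: a fixed point.* Let $D_h$ be the smallest measurable set, up to null sets, which contains $\{u\geqslant K\}$ for every subsolution $u\in U$ with $u\leqslant v_h$. It increases with $h$. By Lemma 4.4 and Chebyshev's inequality, the pair $(v_h,D_h)$ satisfies (4.7). Therefore

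$$\mathcal Th=2g^*(x,v_h)1_{D_h}$$

defines a nondecreasing map of $\mathcal H$ into itself.

Every nonempty chain in $\mathcal H$ has a supremum in $\mathcal H$. It is the limit of an increasing sequence in the chain along which $\int h$ tends to its supremum. By Zorn's lemma the set $\{h\in\mathcal H:h\leqslant\mathcal Th\}$, which contains $0$, has a maximal element $h$. Since $\mathcal Th$ belongs to the same set, $h=\mathcal Th$. Put $\psi=v_h$.

*Step 4: $\psi$ is an upper barrier.* For $l\geqslant\|\psi_0\|_\infty$ we have $F_h(\psi)\leqslant F_h(\min\{\psi,l\})$, and hence

$$\alpha_0\int_{\{\psi>l\}}|\nabla\psi|^2\leqslant\int h(\psi-l)^+\leqslant2\int g^*(x,\psi)(\psi-l)^+ .$$

Lemma 4.3, with $k$ large, shows that $\psi$ is bounded. By minimality,

$$J'(\psi)\varphi\geqslant\int h\varphi=2\int_{D_h}g^*(x,\psi)\varphi\qquad\forall\varphi\in X,\ \varphi\geqslant0.$$

If $u\in U$ is a subsolution with $u\leqslant\psi$, then $\{u=\psi\}\subset\{u\geqslant K\}\subset D_h$. Thus $\psi$ is an upper barrier for $U$, and $\psi\geqslant u_0+\tau$. □

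Under $(S_\mu)$ the barriers can be taken constant.

**Proposition 4.6.** *Assume (2.4) and $(S_\mu)$ for some $\mu\geqslant0$. Then every $U\subset X$ which is bounded in $H^1_0(\Omega)$ admits barriers.*

*Proof.* Let $k\geqslant\max\{R,1\}$, and let $u\in U$ be a subsolution with $u\leqslant3k$. For $l\geqslant k$, test with a multiple of $(u^+)^\mu(u-l)^+$. By $(S_\mu)$ we obtain (4.4) for $v=u$, with $C_0=2\cdot3^\mu/\alpha_0$. In particular

$$\|(u-k)^+\|_{2^*}\leqslant C\|g^*(x,u)1_{\{u>k\}}\|_q.$$

By (4.2), the right side tends to $0$ as $k\to\infty$, uniformly on $U$. For large $k$, Lemma 4.3 gives $u\leqslant2k$, so $\{u=3k\}$ is a null set. Since $J'$ vanishes at constants, $3k$ is an upper barrier for all large $k$. □

## 5. A compactness result

Following [2] (see also [7]), let $\lambda_l$ be the odd function defined by $\lambda_l'=1+M_l|\lambda_l|$ and $\lambda_l(0)=0$.

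**Lemma 5.1.** *If $|v_n|\leqslant l$, $v_n\rightharpoonup v$ in $H^1_0(\Omega)$ and $\limsup J'(v_n)\lambda_l(v_n-v)\leqslant0$, then $v_n\to v$ in $H^1_0(\Omega)$.*

*Proof.* Let $z_n=v_n-v$ and $A_n=j_\xi(x,v_n,\nabla v_n)$. By (4.1),

$$J'(v_n)\lambda_l(z_n)\geqslant\int A_n\cdot\nabla z_n-M_l\int|\lambda_l(z_n)|A_n\cdot\nabla v .$$

The last integral tends to $0$, and so does $\int j_\xi(x,v_n,\nabla v)\cdot\nabla z_n$. By monotonicity,

$$\int[A_n-j_\xi(x,v_n,\nabla v)]\cdot\nabla z_n\to0.$$

The Carathéodory field $j_\xi(x,T_ls,\xi)$ is strictly monotone, coercive and of linear growth in $\xi$. For such a field, this limit and weak convergence imply strong convergence [2, Lemma 5]. □

Hypothesis (H) is used only through the next lemma.

**Lemma 5.2.** *Assume (H), and let $l\geqslant R$, $\varepsilon>0$. There are constants $C,L$ and a Lipschitz function $\Phi(x,s)$, vanishing for $|s|\geqslant L$, with the following property. Let $u,v\in X$ with $|v|\leqslant l$, and put $z=T_lu-v$ and $\varphi=\Phi(x,u)\lambda_l(z)$. Then $\|\varphi\|_X\leqslant C(1+\|\nabla u\|_2+\|\nabla v\|_2)$ and*

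$$\begin{aligned}J'(T_lu)\lambda_l(z)\leqslant{}& f'(u)\varphi+\varepsilon\lambda_l(2l)\int_{\{|u|>l\}}Q(x,u,\nabla u)\\&+C\|\nabla u\|_2\big(\|1_{\{|u|>l\}}\nabla v\|_2+\|z\|_2\big)+C\int g^*(x,L)|z| .\end{aligned}\tag{5.1}$$

*Proof.* Given $x_0\in\overline\Omega$, let $\phi=1$ on $[-l,l]$ and

$$\phi(s)=\frac1{w(x_0,s)}\Big(w(x_0,\pm l)-\frac\varepsilon2\Big|\int_{\pm l}^s(\vartheta w)(x_0,t)\,dt\Big|\Big)^+\qquad\text{for }\pm s\geqslant l.$$

This function is piecewise $C^1$, and by (H) it has compact support. Where $|s|>l$ and $\phi>0$, the quantity $\operatorname{sign}(s)(\phi'+\phi w_s/w)$ equals $-\varepsilon\vartheta/2$ at $x=x_0$. By continuity it is at least $-\varepsilon\vartheta$ for all such $s$ and all $x$ near $x_0$.

Using a finite smooth partition of unity on $\overline\Omega$, we get $\Phi=\sum\chi_i(x)\phi_i(s)$, equal to $1$ for $|s|\leqslant l$. By (H),

$$\operatorname{sign}(s)\,(\Phi j_s+\Phi_s\,j_\xi\cdot\xi)\geqslant-\varepsilon Q\tag{5.2}$$

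for $|s|>l$, except at finitely many values of $s$.

On $\{|u|\leqslant l\}$ the integrands of $J'(u)\varphi$ and $J'(T_lu)\lambda_l(z)$ coincide. On $\{|u|>l\}$ the second vanishes, and the first equals

$$\lambda_l(z)(\Phi j_s+\Phi_sj_\xi\cdot\nabla u)-\Phi\lambda_l'(z)\,j_\xi\cdot\nabla v+\lambda_l(z)\,j_\xi\cdot\nabla_x\Phi .$$

There $zu\geqslant0$, so (5.2) bounds the first term from below. The other two terms, and $g(x,u)\varphi$, vanish where $|u|>L$. Thus (4.1) gives (5.1). The bound on $\|\varphi\|_X$ follows from the chain rule. □

Fix $c>0$. For $0<\sigma\leqslant1$ define

$$P_\sigma=\{u\in X:\ f(u)\leqslant c+1,\ \|f'(u)\|_{X'}\leqslant\sigma,\ |f'(u)u|\leqslant3\}.$$

**Theorem 5.3.** *Assume (1.3), (1.4), (H) and (2.2).*

*(a) $P_1$ is bounded in $H^1_0(\Omega)$.*

*(b) If $u_n\in P_{1/n}$ and $u_n\rightharpoonup u$ in $H^1_0(\Omega)$, then $u$ is a generalized solution of $(P)$ and $f(u)\leqslant c+1$.*

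*(c) If moreover $(S_\mu)$ holds with $\mu<1$, and $\|f'(u_n)\|_{X'}\|u_n\|_X\to0$, then $f(u_n)\to f(u)$.*

*Proof.* (a) Let $u\in P_1$ and $I(u)=\int_{\{|u|>R\}}Q(x,u,\nabla u)$. Computing $pf(u)-f'(u)u$ and using (2.2), we find

$$I(u)\leqslant C_1\|\nabla T_Ru\|_2^2+C(1+\|\nabla u\|_2),\qquad C_1=R\beta(R)+4\alpha(R).$$

By (4.1) and Lemma 5.2, applied with $l=R$ and $v=0$,

$$\alpha_0\|\nabla T_Ru\|_2^2\leqslant J'(T_Ru)\lambda_R(T_Ru)\leqslant\varepsilon\lambda_R(2R)I(u)+C_\varepsilon(1+\|\nabla u\|_2).$$

For small $\varepsilon$ these two inequalities give $I(u)+\|\nabla T_Ru\|_2^2\leqslant C(1+\|\nabla u\|_2)$. By (1.4), $\|\nabla u\|_2$ is bounded on $P_1$. Hence so are $I(u)$, $J(u)=f(u)+\int G(x,u)$ and, by (1.3), $\int j_\xi\cdot\nabla u$.

(b) Let $l\geqslant R$, and apply (5.1) to $u_n$ with $v=T_lu$. Since $\nabla v=0$ a.e. on $\{|u|\geqslant l\}$, we have $1_{\{|u_n|>l\}}\nabla v\to0$ in $L^2$. Letting $n\to\infty$ and then $\varepsilon\to0$, we get

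$$\limsup J'(T_lu_n)\lambda_l(T_lu_n-T_lu)\leqslant0.$$

By Lemma 5.1, $T_lu_n\to T_lu$ in $H^1_0$ for every $l\geqslant R$.

Along a subsequence, therefore, $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e. By (2.1), $\int G(x,u_n)\to\int G(x,u)$. Fatou's lemma shows that $f(u)\leqslant c+1$, and that $j$, $j_\xi\cdot\nabla u$ and $Q$, evaluated at $u$, are summable. Hence $j_su$ is summable too.

Let $v$ be a test function as in Definition 1.1, and let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. The functions $\chi(u_n/k)T_lv$ are bounded in $X$, and the truncations of $u_n$ converge strongly. Passing to the limit in $f'(u_n)(\chi(u_n/k)T_lv)$, we obtain

$$\int\chi\Big(\frac uk\Big)\big(j_\xi\cdot\nabla T_lv+j_sT_lv-gT_lv\big)+\frac1k\int\chi'\Big(\frac uk\Big)T_lv\;j_\xi\cdot\nabla u=0 .$$

Now let $k\to\infty$ and then $l\to\infty$, using dominated convergence.

(c) For $l\geqslant R$, test with $u_n-T_lu_n$. By $(S_\mu)$ and (4.1),

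$$(1-\mu)\int_{\{|u_n|>l\}}j(x,u_n,\nabla u_n)\leqslant\int_{\{|u_n|>l\}}g^*(x,u_n)|u_n|+o(1).$$

By (4.2), the integral on the right tends to $0$ as $l\to\infty$, uniformly in $n$. Since $J(T_lu_n)\to J(T_lu)$ for each $l\geqslant R$, we conclude that $J(u_n)\to J(u)$. □

## 6. Proofs of Theorems 2.1, 2.2 and 2.3

We begin with the minimax classes. By (1.2), (1.4) and (2.2), $f\to-\infty$ at infinity on every finite dimensional subspace of $C_c^\infty(\Omega)$.

Assume (2.3). Given $\bar c>0$, choose $\varrho$ with $\alpha_0\varrho^2=\bar c+1$, and let $(e_i)$ be an orthonormal basis of $H^1_0(\Omega)$. Since $\int G(x,u)$ is weakly sequentially continuous, there is $h$ such that $f(u)\geqslant\bar c$ whenever $\|\nabla u\|_2=\varrho$ and $u\perp e_1,\dots,e_{h-1}$.

In an $h$-dimensional subspace of $C_c^\infty(\Omega)$, take a ball $B$ of radius larger than $\varrho$ with $f\leqslant0$ on $\partial B$. Let $\Gamma$ consist of the odd continuous maps $B\to X$ equal to the identity on $\partial B$. For $\gamma\in\Gamma$, the Borsuk–Ulam theorem gives a boundary point of $\{t:\|\nabla\gamma(t)\|_2<\varrho\}$ at which $\gamma(t)\perp e_1,\dots,e_{h-1}$. Hence (3.1) holds with $c\geqslant\bar c$.

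Under the hypotheses of Theorem 2.3, Young's inequality gives (2.1) and (2.4). Rellich's theorem and dominated convergence give $\int G(x,u)=o(\|\nabla u\|_2^2)$ as $u\to0$. We take $B=[-1,1]$, and let $\Gamma$ consist of the paths in $X$ from $0$ to a fixed point where $f<0$. Then (3.1) holds with $c>0$.

Fix one of these levels $c$. Put $G^*(x,s)=\int_0^sg^*(x,t)\,dt$, and endow $H^1_0(\Omega)$ with the metric

$$d_*(u,v)=\int_\Omega|G^*(x,u)-G^*(x,v)|.$$

This metric dominates both $\|u-v\|_1$ and $\int|G(x,u)-G(x,v)|$. By (4.2), weakly convergent sequences converge for $d_*$. By Theorem 5.3(a), the $d_*$-closures $\overline{P_\sigma}$ are compact. Define

$$\mathcal S=\bigcap_{0<\sigma\leqslant1}\overline{P_\sigma},\qquad\rho(u)=d_*(u,\mathcal S).$$

The set $\mathcal S$ is $d_*$-compact and bounded in $H^1_0$. It contains $0$, and it is symmetric under (2.3). By Theorem 5.3(b), it consists of generalized solutions with $f\leqslant c+1$.

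Since $\int G(x,u)$ is bounded on $\{\rho\leqslant1\}$, there is $E\geqslant1$ such that

$$J(u)<E,\quad\int g^*(x,u)(1+|u|)\leqslant E\qquad\text{whenever }\rho(u)\leqslant1,\ f(u)\leqslant c+1.\tag{6.1}$$

**Proposition 6.1.** *Suppose that $\mathcal S$ is a finite disjoint union of nonempty $d_*$-compact sets $\mathcal S_i$. Suppose also that, for some $\kappa>0$, each of the sets*

$$U_i=\{u\in X:\ f(u)\leqslant c+1,\ d_*(u,\mathcal S_i)\leqslant3\kappa\}$$

*admits barriers. Then $f$ has a critical point $u\in X$ with $c\leqslant f(u)\leqslant c+1$.*

*Proof.* In the symmetric case, pass to the nonempty sets $\mathcal S_i\cap(-\mathcal S_k)$, so that $u\mapsto-u$ permutes the pieces. Decrease $\kappa$ so that $3\kappa<1$ and the pieces have mutual distances larger than $6\kappa$.

*Step 1: the constrained problem.* By compactness there is $\sigma\in(0,1]$ such that

$$P_\sigma\subset\{\rho<\kappa/2\}.\tag{6.2}$$

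Let $\sigma_0=\sigma/(2E)$. Choose a continuous $\omega:\mathbb R\to[0,\sigma_0]$ equal to $\sigma_0$ on $[\kappa,3\kappa]$ and to $0$ outside $(\kappa/2,1)$. By (6.1),

$$\omega(\rho(u))\int g^*(x,u)(1+|u|)\leqslant\sigma/2\qquad\text{whenever }f(u)\leqslant c+1.\tag{6.3}$$

Choose $\gamma_0\in\Gamma$ with $\max f\circ\gamma_0<c+\sigma_0\kappa$, and put $T=\{t\in B:\rho(\gamma_0(t))\leqslant2\kappa\}$. The map $\gamma_0$ is continuous into $L^\infty$ and $T$ is compact. Hence $T$ is a finite union of closed sets $B_k$ such that each $\gamma_0(B_k)$ lies in a single $U_i$ and in an order interval $I_k\subset X$ whose ends are barriers for that $U_i$. In the symmetric case we add the pairs $(-B_k,-I_k)$, which have the same property.

For each $n$, apply Theorem 3.1 with these constraints and with the norms

$$[\varphi]_u=\omega(\rho(u))\int g^*(x,u)|\varphi|+\frac1n\|\varphi\|_X.$$

We obtain $t_n\in B$ and $u_n\in C_{t_n}$ with $c\leqslant f(u_n)\leqslant c+1$ and

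$$f'(u_n)(v-u_n)\geqslant-[v-u_n]_{u_n}\qquad\forall v\in C_{t_n}.\tag{6.4}$$

Moreover, $u_n$ is joined to $\gamma_0(t_n)$ by a polygonal path $z$ of length less than $\sigma_0\kappa$. In particular $\|u_n\|_X/n\leqslant2$ for large $n$.

On any part of this path, the variation of $\rho$ is at most $\iint g^*(x,z)|\dot z|\,dx\,d\tau$. Hence $\rho$ can cross neither $[\kappa,2\kappa]$ nor $[2\kappa,3\kappa]$ along it. There are two possibilities.

- If $t_n\notin T$, then $\rho(u_n)>\kappa$.
- If $t_n\in T$, then $u_n$ lies in the same $U_i$ as $\gamma_0(t_n)$.

In the first case $C_{t_n}=X$. For large $n$, (6.3) and (6.4) then give $\|f'(u_n)\|_{X'}\leqslant\sigma$ and $|f'(u_n)u_n|\leqslant3$, contrary to (6.2). So $t_n\in T$ for large $n$.

*Step 2: convergence.* Along a subsequence, $C_{t_n}=C$ and the index $i$ do not depend on $n$. The set $C$ is defined by finitely many barriers for $U_i$, and all its elements satisfy $|v|\leqslant l$ for some $l$. By (6.1) we may assume that $u_n\rightharpoonup u\in C$ in $H^1_0$.

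The function $v=u_n-e^{-2lM_l}\lambda_l(u_n-u)$ lies between $u_n$ and $u$, so it belongs to $C$. By (6.4),

$$f'(u_n)\lambda_l(u_n-u)\leqslant\int g^*(x,l)|\lambda_l(u_n-u)|+O(1/n)\to0.$$

Also $\int g(x,u_n)\lambda_l(u_n-u)\to0$. Lemma 5.1 gives $u_n\to u$ in $H^1_0$. Thus $u\in U_i$ and $f(u)\geqslant c$. Passing to the limit in (6.4), we obtain (4.3) on $C$, with $\tau=\omega(\rho(u))$.

*Step 3: removal of the constraints.* By Proposition 4.2,

$$|f'(u)\varphi|\leqslant\omega(\rho(u))\int g^*(x,u)|\varphi|\qquad\forall\varphi\in X.$$

By (6.3), $u\in P_\sigma$. By (6.2), $\omega(\rho(u))=0$. Therefore $f'(u)=0$. □

*Proof of Theorem 2.1.* A set $Z$ as in (b) cannot be finite, so either alternative gives infinitely many solutions. Suppose that (b) fails. Given $\bar c>0$, take a level $c\geqslant\bar c$ as above.

On $\mathcal S$ the topologies of $d_*$ and $L^2$ agree. Hence, for each connected component $Z$ of $\mathcal S$, there is $\bar u_Z\in L^{2^*}(\Omega)$ with $|u|\leqslant\bar u_Z$ on $Z$. Let $\varepsilon_Z$ be given by Theorem 4.5 for $E$ and $\bar u_Z$. Then

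$$V_Z=\Big\{u\in H^1_0(\Omega):\int(|u|-\bar u_Z)^+<\varepsilon_Z\Big\}$$

is a $d_*$-open neighbourhood of $Z$.

In a compact metric space, every neighbourhood of a component contains an open and closed set containing that component. Taking a finite cover by such sets and making it disjoint, we split $\mathcal S$ into compact sets $\mathcal S_i$, each contained in some $V_Z$. For small $\kappa$, (6.1) gives $U_i\subset V_Z\cap\{J<E\}$. By Theorem 4.5, each $U_i$ admits barriers.

Proposition 6.1 now gives a bounded solution with $f(u)\geqslant\bar c$. Since $\bar c$ is arbitrary, (a) holds. □

*Proof of Theorem 2.2.* (i) By (6.1) and Proposition 4.6, Proposition 6.1 applies with the single piece $\mathcal S$, at arbitrarily high levels $c$. From Theorem 5.3, this argument uses only the boundedness of $P_1$. If $Q\geqslant\delta|\xi|^2$ for all $s$, that bound follows without (H) from

$$pf(u)-f'(u)u\geqslant\delta\|\nabla u\|_2^2-C(1+\|\nabla u\|_2).$$

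(ii) Choose $\gamma_n\in\Gamma$ with $\max f\circ\gamma_n\leqslant c+1/n$. Apply Theorem 3.1 to $\gamma_n$, with no constraints and with the norm $\eta_n\|\cdot\|_X$, where $1/\eta_n=n(1+\max_B\|\gamma_n\|_X)$. We obtain $u_n\in X$ with

$$c\leqslant f(u_n)\leqslant c+\frac1n,\qquad\|f'(u_n)\|_{X'}\leqslant\eta_n\leqslant\frac1n,\qquad\eta_n\|u_n\|_X\leqslant\frac2n.$$

By Theorem 5.3, a subsequence converges weakly to a generalized solution $u$ with $f(u)=c$. The level $c$ can be taken arbitrarily large. □

*Proof of Theorem 2.3.* If $\mathcal S\neq\{0\}$, then $\mathcal S$ contains a nontrivial generalized solution. If $\mathcal S=\{0\}$, Theorem 4.5 with $\bar u=0$ shows that Proposition 6.1 applies. It gives a solution with $f(u)\geqslant c>0$. □

## 7. Failure of the Palais–Smale condition

We finally show that Theorem 1.2 cannot be obtained by verifying the Palais–Smale condition, as is done in [15].

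**Proposition 7.1.** *Let $j=\frac12a(x,s)|\xi|^2$ and $g=|s|^{p-2}s$, with $2<p<2^*$. There is a bounded coefficient $a$ satisfying the hypotheses of Theorem 1.2 with the following property. For every $c>0$ there is a sequence in $C_c^\infty(\Omega)$, with no subsequence converging in $H^1_0(\Omega)$, along which $f\to c$ and $f'\to0$ in $H^{-1}(\Omega)$.*

*Proof.* We may assume that $0\in\Omega$. Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ for $|x|\leqslant\varepsilon_0$. Let $k$ be a smooth radial function, positive on $A=\{1<|x|<2\}$ and zero elsewhere. Its Newtonian potential $W$ is positive, is constant on the unit ball, and has $\nabla W\ne0$ on $A$. Choose $0\leqslant k_n\in C_c^\infty(A)$ converging uniformly to $k$, and let $(t_n)$ enumerate the positive rationals. Put

$$u_n=t_n\varepsilon_n^{1-N/2}\zeta\,W(x/\varepsilon_n),\qquad h_n=t_n\varepsilon_n^{-1-N/2}k_n(x/\varepsilon_n),\qquad m_n=\frac{h_n}{u_n|\nabla u_n|^2},$$

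with $m_n=0$ outside $\varepsilon_nA$.

Since $W$ is a multiple of $|x|^{2-N}$ for $|x|\geqslant2$, we can choose $\varepsilon_n\leqslant\varepsilon_{n-1}/2$ inductively so that $u_n\geqslant n$ on $\varepsilon_nA$ and

$$\Big(1+\sum_{i<n}\|m_i\|_\infty\Big)(|u_n|+|\nabla u_n|)\leqslant\frac1n\qquad\text{for }|x|\geqslant\varepsilon_{n-1}.\tag{7.1}$$

Define

$$a(x,s)=1-\sum_{n\geqslant1}2^{-n}\arctan\big(2^nm_n(x)(s^2-u_n(x)^2)\big).$$

The terms have disjoint supports in $x$. The function $a$ is even in $s$, with $|a-1|\leqslant\pi/4$ and $sa_s\leqslant0$. On $\varepsilon_nA$ we have

$$|a-1|\leqslant2^{1-n},\qquad|a_s|\leqslant\min\Big\{2|s|m_n,\ \frac{2^{-n}|s|}{|s^2-u_n^2|}\Big\}.$$

Hence $a$ and $a_s$ are continuous also at $x=0$, and the hypotheses of Theorem 1.2 hold.

We now evaluate the equation at $u_n$.

- For $|x|\leqslant\varepsilon_n$ we have $\nabla u_n=0$.
- For $\varepsilon_n\leqslant|x|\leqslant\varepsilon_{n-1}$ we have $a(x,u_n)=1$ and $\frac12a_s(x,u_n)|\nabla u_n|^2=-h_n$.
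- For $|x|\geqslant\varepsilon_{n-1}$, both $\nabla u_n$ and $a_s(x,u_n)|\nabla u_n|^2$ tend to $0$ uniformly, by (7.1).

Fix $t>0$ and take a subsequence with $t_n\to t$. Then $u_n\rightharpoonup0$ and $\|\nabla u_n\|_2\to t\|\nabla W\|_2>0$, so no further subsequence converges strongly. Moreover,

$$f'(u_n)=-\Delta u_n-h_n+o(1)\to0\ \text{ in }H^{-1}(\Omega),\qquad f(u_n)\to\frac{t^2}2\|\nabla W\|_2^2 .$$

Since $t$ is arbitrary, every positive level occurs. □
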